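\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the order $n^{-1}$ chi-square approximation\\ of Pearson's statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaunt, Pickett and Reinert proved an explicit bound of order $n^{-1}$, for smooth test functions, on the error in the chi-square approximation of Pearson's statistic. We give a short, self-contained proof of their theorem. The multivariate normal Stein equation is replaced by the size-bias identity for the multinomial distribution and the elementary equation $\psi-2\psi'=\phi$. The resulting bound is also stronger: it needs three derivatives of the test function instead of five, has smaller constants, and improves the dependence on the cell probabilities from $(\sum_jp_j^{-1/2})^2$ to $\sum_jp_j^{-1}$.
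\end{abstract}

\section{Introduction}

Pearson's goodness-of-fit test \cite{pearson} sorts $n$ observations into $m$ classes with null probabilities $p_1,\ldots,p_m$, and refers the resulting statistic $W$ to the $\chi^2_{(m-1)}$ distribution. Since this distribution is only the limit law of $W$, one would like to know the size of the error for a given sample. For smooth test functions the error is of order $n^{-1}$, which is smaller than the central limit theorem suggests. Gaunt, Pickett and Reinert \cite[Theorem 4.2]{gpr} proved that if $np_j\geq1$ for every $j$, and $h$ and its first five derivatives are bounded, then
\begin{align}\label{gprbound}
|\EE h(W)-\chi^2_{(m-1)}h|&\leq\frac{4}{(m+1)n}\bigg(\sum_{j=1}^m\frac1{\sqrt{p_j}}\bigg)^2\big\{19\|h\|+366\|h'\|+2016\|h''\|\nonumber\\
&\qquad+5264\|h^{(3)}\|+106965\|h^{(4)}\|+302922\|h^{(5)}\|\big\}.
\end{align}
Here $\chi^2_{(d)}h$ is the mean of $h$ under the $\chi^2_{(d)}$ distribution, and $\|\cdot\|$ is the supremum norm on $\RR^+=[0,\infty)$. The purpose of this paper is to give a simpler proof of \eqref{gprbound}.

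Like \cite{gpr}, we use Stein's method \cite{stein}. The Stein equation for the $\chi^2_{(d)}$ distribution, which goes back to \cite{dz} and \cite{luk}, is
\begin{equation}\label{steineq}
wg'(w)+\tfrac12(d-w)g(w)=h(w)-\chi^2_{(d)}h,
\end{equation}
where our $g$ is the function $f'$ of \cite{gpr}. One bounds the derivatives of the solution $g$ in terms of $h$, and then estimates the mean of the left-hand side at $w=W$.

The second task takes up most of the proof in \cite{gpr}. There the problem is lifted to $\RR^m$, and a Taylor expansion produces fourfold sums of partial derivatives, together with some odd terms that appear to be of order $n^{-1/2}$. To show that these are smaller, the authors solve a multivariate normal Stein equation for two unbounded test functions, bound the third partial derivatives of the solutions, and use binomial moments up to the sixth.

Our proof uses functions of one variable only. The starting point is the size-bias identity for a multinomial count, a standard tool in Stein's method (see \cite{gr96}), which we apply at a \emph{randomly chosen} class. Sums over classes then become expectations, and each remainder is bounded by H\"older's inequality and the fourth binomial moment. The identity is used three times. The first use expands the Stein operator and leaves two odd terms. The other two show that these terms are negligible for every function of the form $\psi-2\psi'$. Since every bounded smooth function has this form, no multivariate Stein equation is needed. The general plan, which is to isolate the odd terms and gain a factor $n^{-1/2}$ from a second Stein argument, is due to \cite{gpr}. Our contribution is the way in which it is carried out.

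Section 2 contains the bound for the solution of \eqref{steineq} that we need. In Section 3 we state and prove a strengthened form of \eqref{gprbound}. Two short computations are deferred to Section 4. No result from the literature on Stein's method is assumed.

\section{Stein's method for the chi-square distribution}

Let $C_b^k(\RR^+)$ be the class of $k$ times continuously differentiable functions on $\RR^+$ whose derivatives of orders $0,\ldots,k$ are bounded.

The factor $(m+1)^{-1}$ in \eqref{gprbound} comes from the solution of the Stein equation. The next lemma is a variant of Theorem 2.1 of \cite{gpr}, and we prove it to keep the paper self-contained. Differentiating the equation and the estimate \eqref{drift} follow \cite{gpr} (see also \cite{dgv}). Inequality \eqref{lukbound} is due to Luk \cite{luk}; we obtain it from the maximum principle.

\begin{lemma}\label{steinlemma}
Let $d\geq1$ and $h\in C_b^3(\RR^+)$. Then \eqref{steineq} has a solution $g\in C_b^3(\RR^+)$ with
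\begin{equation}\label{factor}
\|g^{(k)}\|\leq\frac{4}{d+2k}\big(\|h^{(k-1)}\|+\|h^{(k)}\|\big),\qquad k=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=d/2$ and $H_0=h-\chi^2_{(d)}h$. The usual solution of \eqref{steineq} can be written as
\[
g(w)=\int_0^1H_0(sw)s^{r-1}\ee^{(1-s)w/2}\,\dd s=-\int_1^\infty H_0(sw)s^{r-1}\ee^{(1-s)w/2}\,\dd s.
\]
The two forms agree for $w>0$ because $\chi^2_{(d)}H_0=0$. The first shows that $g\in C^3(\RR^+)$, and the second that $g,\ldots,g^{(3)}$ tend to zero at infinity. By \eqref{steineq}, $g^{(4)}$ exists on $(0,\infty)$. Set $H_k=h^{(k)}+\frac k2g^{(k-1)}$ for $k=1,2,3$. Differentiating \eqref{steineq} gives
\begin{equation}\label{diffeq}
wg^{(k+1)}(w)+(r+k-\tfrac w2)g^{(k)}(w)=H_k(w),\qquad w>0,\quad 0\leq k\leq3.
\end{equation}
With $b=r+k$, multiply by $w^{b-1}\ee^{-w/2}$ and integrate to get
\begin{equation}\label{intform}
w^b\ee^{-w/2}g^{(k)}(w)=\int_0^wH_k(t)t^{b-1}\ee^{-t/2}\,\dd t=-\int_w^\infty H_k(t)t^{b-1}\ee^{-t/2}\,\dd t.
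\end{equation}
Use the first integral if $w\leq2b$ and the second otherwise. On the range of integration $b-\frac t2$ has constant sign and $|b-\frac w2|\leq|b-\frac t2|$. As $(b-\frac t2)t^{b-1}\ee^{-t/2}$ is the derivative of $t^b\ee^{-t/2}$, it follows that
\begin{equation}\label{drift}
|(r+k-\tfrac w2)g^{(k)}(w)|\leq\|H_k\|,\qquad 0\leq k\leq3.
\end{equation}

Now let $1\leq k\leq3$. After replacing $h$ by $-h$ if necessary, $g^{(k-1)}$ attains the value $\|g^{(k-1)}\|$ at some $w_*\geq0$. If $w_*>0$, then $g^{(k)}(w_*)=0$ and $g^{(k+1)}(w_*)\leq0$, so $H_k(w_*)\leq0$ by \eqref{diffeq}. If $w_*=0$, then letting $w\downarrow0$ in \eqref{intform} gives $H_k(0)=bg^{(k)}(0)\leq0$. In both cases
\begin{equation}\label{lukbound}
\tfrac k2\|g^{(k-1)}\|\leq-h^{(k)}(w_*)\leq\|h^{(k)}\|.
\end{equation}
Hence $\|H_k\|\leq2\|h^{(k)}\|$, and this is also true for $k=0$. Finally, \eqref{diffeq} and \eqref{drift} with index $k-1$ give $|wg^{(k)}(w)|\leq2\|H_{k-1}\|$. Together with \eqref{drift} this yields $(r+k)|g^{(k)}(w)|\leq\|H_k\|+\|H_{k-1}\|$, and \eqref{factor} follows.
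\end{proof}

\section{Application to Pearson's statistic}

Let $\bU=(U_1,\ldots,U_m)$ be the class counts in $n$ independent trials, each of which falls in class $j$ with probability $p_j>0$. Pearson's statistic is
\[
W=\sum_{j=1}^m\frac{(U_j-np_j)^2}{np_j}.
\]
Rates of convergence for $W$ in Kolmogorov distance, without explicit constants, were obtained in \cite{yarnold} and \cite{gu}; the latter gives order $n^{-1}$ for $m\geq6$. For smooth test functions, Gaunt \cite{gaunt22} adapted the proof of \eqref{gprbound} to unbounded $h$ and extended the bound to power divergence statistics. The rate $n^{-1}$ also follows from general theorems on even functions of sums of random vectors \cite{gr16,gs23}. These use a second multivariate normal Stein equation as well, require six derivatives of $h$, and do not recover \eqref{gprbound}. The case $m=2$ is treated under weaker smoothness assumptions in \cite{gs22}.

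We prove the following.

\begin{theorem}\label{main}
Let $m\geq2$ and suppose that $np_j\geq1$ for $j=1,\ldots,m$. Then, for $h\in C_b^3(\RR^+)$,
\begin{equation}\label{mainbound}
|\EE h(W)-\chi^2_{(m-1)}h|\leq\frac{4}{(m+1)n}\bigg(\sum_{j=1}^m\frac1{p_j}\bigg)\big\{2\|h\|+51\|h'\|+178\|h''\|+129\|h^{(3)}\|\big\}.
\end{equation}
\end{theorem}

Since $\sum_jp_j^{-1}\leq(\sum_jp_j^{-1/2})^2$, and each constant in braces is smaller than its counterpart in \eqref{gprbound}, Theorem \ref{main} contains Theorem 4.2 of \cite{gpr}. With $p_*=\min_jp_j$, the inequality $\sum_jp_j^{-1}\leq m/p_*$ gives a bound free of $m$.

\begin{corollary}\label{cor}
If $m\geq2$, $np_*\geq1$ and $h\in C_b^3(\RR^+)$, then
\[
|\EE h(W)-\chi^2_{(m-1)}h|\leq\frac{4}{np_*}\big\{2\|h\|+51\|h'\|+178\|h''\|+129\|h^{(3)}\|\big\}.
\]
\end{corollary}

\begin{remark}
The corresponding consequence of \eqref{gprbound} is of order $m/(np_*)$, and the authors of \cite{gpr} point to the factor $m$ as a weakness of their bound. Corollary \ref{cor} removes it. For equiprobable classes the order improves from $m^2/n$ to $m/n$.
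\end{remark}

\noindent\emph{Proof of Theorem \ref{main}.} Let $g$ be given by Lemma \ref{steinlemma} with $d=m-1$. We write $\alpha=\beta\pm c$ for $|\alpha-\beta|\leq c$, and $\|\xi\|_q=(\EE|\xi|^q)^{1/q}$ for a random variable $\xi$. Part I reduces the problem to two odd terms, and Part II bounds them.

\medskip
\noindent\textbf{Proof Part I: Coupling and expansion}

\medskip
Let $I$ be the class of the last trial, and let $\bV=\bU-\be_I$ be the counts of the first $n-1$ trials, where $\be_j$ is the $j$-th unit vector. Let $J$ be the class of one further independent trial. Define
\[
A_j=\frac{U_j-np_j}{np_j},\qquad X_j=\frac{V_j-(n-1)p_j}{np_j},\qquad Y_j=\frac{1-p_j}{np_j},\qquad Z_j=Y_j-\frac{m-1}{n},
\]
and $D_j=2X_j+Z_j$. We abbreviate $A_J,X_J,Y_J,Z_J$ to $A,X,Y,Z$. The sums $\sum_jp_jA_j$, $\sum_jp_jX_j$ and $\sum_jp_jZ_j$ vanish, and $\bV$, $I$, $J$ are independent. Therefore $\EE[A^2\,|\,\bU]=W/n$ and
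\begin{equation}\label{centre}
\begin{gathered}
\EE[A\,|\,\bU]=\EE[Z\,|\,\bU]=0,\qquad \EE[X\,|\,\bV]=\EE[Z\,|\,\bV]=0,\\
\EE[A-X\,|\,\bV,J]=\EE[D_I\,|\,\bV,J]=0.
\end{gathered}
\end{equation}
The next lemma, proved in Section 4, describes the effect of the last trial and lists all the moments we need. (Trial-by-trial decompositions of $W$ are also used in its normal approximation; see \cite{rw}.)

\begin{lemma}\label{momlemma}
Let $W_0=\EE[W\,|\,\bV]$, and define $\delta>0$ by $\delta^4=n^{-2}\sum_jp_j^{-1}$. Then $W=W_0+D_I$, and
\begin{gather*}
\|A\|_4,\ \|X\|_4\leq\sqrt2\,\delta,\qquad \|Z\|_4\leq\delta,\qquad \|D_I\|_4=\|D_J\|_4\leq4\delta,\\
\|Y\|_2,\ \|Z\|_2,\ \|A-X\|_2\leq\delta^2.
\end{gather*}
\end{lemma}

All remainders below are bounded by H\"older's inequality and this lemma. The variable $W'=W_0+D_J$ is Pearson's statistic for the counts $\bV+\be_J$, so it has the same distribution as $W$. We always expand about $W_0$, and we write $g_0=g(W_0)$, $g_0'=g'(W_0)$, and likewise for other functions.

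As the trials are exchangeable, every function $F$ satisfies the size-bias identity
\[
\EE[U_jF(\bU)]=n\,\EE[\mathbf{1}(I=j)F(\bU)]=np_j\,\EE F(\bV+\be_j).
\]
Now $U_j=np_j(1+A_j)$, and replacing $\bU$ by $\bV+\be_j$ turns $A_j$ into $X_j+Y_j$ and $W$ into $W_0+D_j$. Averaging over $j=J$, we obtain, for any functions $q$ and $\psi$,
\[
\EE[(1+A)\,q(A,Z)\,\psi(W)]=\EE[q(X+Y,Z)\,\psi(W')].
\]
Taking $q(A,Z)=A$, $Z$ and $A^2$ in turn, and using \eqref{centre}, gives
\begin{align}
\tfrac1n\EE[(W-m+1)\psi(W)]&=\EE[(X+Z)\psi(W')],\label{id1}\\
\EE[AZ\psi(W)]&=\EE[Z\psi(W')],\label{id2}\\
\EE[A^3\psi(W)]&=\EE[(X+Y)^2\psi(W')]-\EE[A^2\psi(W)].\label{id3}
\end{align}
For \eqref{id1} we also subtracted $\frac{m-1}n\EE\psi(W)=\frac{m-1}n\EE\psi(W')$ from both sides. By \eqref{steineq} and \eqref{id1},
\begin{equation}\label{start}
\tfrac1n\big\{\EE h(W)-\chi^2_{(m-1)}h\big\}=\EE[A^2g'(W)]-\tfrac12\EE[(X+Z)g(W')].
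\end{equation}

The terms with a squared weight in \eqref{id3} and \eqref{start} are covered by one Taylor expansion, which is carried out in Section 4.

\begin{lemma}\label{sqlemma}
Let $\psi\in C_b^2(\RR^+)$ and $\rho(\psi)=\|\psi\|+12\|\psi'\|+16\|\psi''\|$. Then
\begin{align}
\EE[A^2\psi(W)]&=\EE[X^2\psi_0]\pm\delta^4\rho(\psi),\label{sq1}\\
\EE[(X+Y)^2\psi(W')]&=\EE[X^2\psi_0+2XZ\psi_0+2X^3\psi_0']\pm\delta^4\big(\rho(\psi)+2\|\psi'\|\big).\label{sq2}
\end{align}
\end{lemma}

For the last term of \eqref{start}, use
\[
g(W')=g_0+D_Jg_0'+\tfrac12D_J^2g_0''\pm\tfrac16|D_J|^3\|g^{(3)}\|.
\]
We have $\EE[(X+Z)g_0]=0$ by \eqref{centre}, while
\[
(X+Z)D_J=2X^2+3XZ+Z^2,\qquad \tfrac12(X+Z)D_J^2=2X^3+\tfrac12Z(8X^2+5XZ+Z^2).
\]
Since $\frac12(16+5\sqrt2+1)<13$ and $\frac16(\sqrt2+1)4^3<26$, it follows that
\[
\EE[(X+Z)g(W')]=\EE[2X^2g_0'+3XZg_0'+2X^3g_0'']\pm\delta^4\big(\|g'\|+13\|g''\|+26\|g^{(3)}\|\big).
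\]
Insert this and \eqref{sq1}, with $\psi=g'$, into \eqref{start}. The terms in $X^2$ cancel, leaving
\begin{align}\label{reduced}
\tfrac1n\big\{\EE h(W)-\chi^2_{(m-1)}h\big\}&=-\tfrac32\EE[XZg_0']-\EE[X^3g_0'']\nonumber\\
&\quad\pm\delta^4\big(\tfrac32\|g'\|+\tfrac{37}2\|g''\|+29\|g^{(3)}\|\big).
\end{align}

\medskip
\noindent\textbf{Proof Part II: The odd terms}

\medskip
H\"older's inequality bounds the two expectations on the right of \eqref{reduced} only to order $\delta^3$. We show that in fact, for every $\phi\in C_b^1(\RR^+)$,
\begin{align}
|\EE[XZ\phi_0]|&\leq15\,\delta^4\|\phi'\|,\label{odd1}\\
|\EE[X^3\phi_0]|&\leq\delta^4\big(8\|\phi\|+100\|\phi'\|\big).\label{odd2}
\end{align}
Given $\phi$, let
\[
\psi(w)=\int_0^\infty\phi(w+2t)\ee^{-t}\,\dd t,\qquad\text{so that}\qquad\psi-2\psi'=\phi.
\]
(This is the familiar solution of the exponential Stein equation; compare \cite{pr}.) Clearly $\|\psi\|\leq\|\phi\|$ and $\|\psi'\|\leq\|\phi'\|$. From $2\psi''=\psi'-\phi'$ we also get $\|\psi''\|\leq\|\phi'\|$.

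Expand the two sides of \eqref{id2} about $W_0$ and use \eqref{centre}:
\begin{align*}
\EE[AZ\psi(W)]&=\EE[AZ\psi_0]\pm\|\psi'\|\,\EE|AZD_I|=\EE[XZ\psi_0]\pm6\delta^4\|\psi'\|,\\
\EE[Z\psi(W')]&=\EE[Z(2X+Z)\psi_0']\pm\tfrac12\|\psi''\|\,\EE|ZD_J^2|=2\EE[XZ\psi_0']\pm\delta^4\big(\|\psi'\|+8\|\psi''\|\big).
\end{align*}
The left-hand sides are equal and $\psi_0-2\psi_0'=\phi_0$, so \eqref{odd1} follows.

For \eqref{odd2} we use \eqref{id3}. From the identity
\[
A^3\psi(W)-X^3\psi_0=(A-X)(A^2+AX+X^2)\psi(W)+X^3\big(\psi(W)-\psi_0\big)
\]
we see that the left-hand side of \eqref{id3} is $\EE[X^3\psi_0]\pm\delta^4(6\|\psi\|+12\|\psi'\|)$. By Lemma \ref{sqlemma}, the right-hand side is $\EE[2XZ\psi_0+2X^3\psi_0']\pm2\delta^4(\rho(\psi)+\|\psi'\|)$. Therefore
\[
\EE[X^3\phi_0]=2\EE[XZ\psi_0]\pm\delta^4\big(8\|\psi\|+38\|\psi'\|+32\|\psi''\|\big).
\]
Applying \eqref{odd1} to $\psi$ gives $2|\EE[XZ\psi_0]|\leq30\delta^4\|\psi'\|$, and this proves \eqref{odd2}.

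Finally, use \eqref{odd1} with $\phi=g'$ and \eqref{odd2} with $\phi=g''$ in \eqref{reduced}:
\[
|\EE h(W)-\chi^2_{(m-1)}h|\leq n\delta^4\big(2\|g'\|+49\|g''\|+129\|g^{(3)}\|\big).
\]
Here $n\delta^4=n^{-1}\sum_jp_j^{-1}$, and Lemma \ref{steinlemma} gives $\|g^{(k)}\|\leq\frac4{m+1}(\|h^{(k-1)}\|+\|h^{(k)}\|)$ for $k=1,2,3$. This yields \eqref{mainbound}. \hfill$\square$

\section{Further proofs}

\noindent\emph{Proof of Lemma \ref{momlemma}.} Substituting $A_j=X_j+(\mathbf{1}(I=j)-p_j)/(np_j)$ into $W=n\sum_jp_jA_j^2$, and using $\sum_jp_jX_j=0$, gives
\[
W=n\sum_{j=1}^mp_jX_j^2+2X_I+Y_I=\bigg(n\sum_{j=1}^mp_jX_j^2+\frac{m-1}n\bigg)+D_I.
\]
The bracket is a function of $\bV$ and $\EE[D_I\,|\,\bV]=0$, so the bracket equals $W_0$.

For the moments, note that $\delta^4=\EE(np_J)^{-2}$. If $N\leq n$ and $np\geq1$, the fourth central moment of the $\mathrm{Bin}(N,p)$ distribution is at most $3(Np)^2+Np\leq4(np)^2$. Hence $\EE A_j^4$ and $\EE X_j^4$ are at most $4(np_j)^{-2}$, and averaging over $j=J$ gives the bounds for $A$ and $X$. Likewise $Y_j^2$ and $\EE(A_j-X_j)^2$ are at most $(np_j)^{-2}$, which gives the bounds for $Y$ and $A-X$. Since $Z=Y-\EE Y$ and $0\leq Y\leq1$, we have $\EE Z^4\leq\EE Z^2\leq\EE Y^2\leq\delta^4$. Lastly, $D_I$ has the same distribution as $D_J=2X+Z$, and $\|D_J\|_4\leq(2\sqrt2+1)\delta\leq4\delta$. \hfill$\square$

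\bigskip
\noindent\emph{Proof of Lemma \ref{sqlemma}.} Let $(B,D)$ be either $(A-X,D_I)$ or $(Y,D_J)$. Taylor's theorem gives
\begin{align*}
(X+B)^2\psi(W_0+D)&=X^2\psi_0+2XB\psi_0+X^2D\psi_0'\\
&\quad\pm\big(B^2\|\psi\|+2|XBD|\,\|\psi'\|+\tfrac12X^2D^2\|\psi''\|\big).
\end{align*}
In both cases $\|B\|_2\leq\delta^2$ and $\|D\|_4\leq4\delta$, so the remainder has mean at most $\delta^4\rho(\psi)$. In the first case $2XB\psi_0$ and $X^2D\psi_0'$ have mean zero by \eqref{centre}, which proves \eqref{sq1}. In the second case $\EE[XY\psi_0]=\EE[XZ\psi_0]$, because $Y-Z$ is constant and $\EE[X\,|\,\bV]=0$. Also $X^2D_J=2X^3+X^2Z$ with $\EE|X^2Z|\leq2\delta^4$, which proves \eqref{sq2}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{dz} Diaconis, P. and Zabell, S. Closed form summation for classical distributions: variations on a theme of de Moivre. \emph{Statist. Sci.} \textbf{6} (1991), pp. 284--302.

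\bibitem{dgv} D\"obler, C., Gaunt, R. E. and Vollmer, S. J. An iterative technique for bounding derivatives of solutions of Stein equations. \emph{Electron. J. Probab.} \textbf{22} (2017), no. 96.

\bibitem{gaunt22} Gaunt, R. E. Bounds for the chi-square approximation of the power divergence family of statistics. \emph{J. Appl. Probab.} \textbf{59} (2022). arXiv:2107.00535.

\bibitem{gpr} Gaunt, R. E., Pickett, A. M. and Reinert, G. Chi-square approximation by Stein's method with application to Pearson's statistic. \emph{Ann. Appl. Probab.} \textbf{27} (2017), pp. 720--756. arXiv:1507.01707.

\bibitem{gr16} Gaunt, R. E. and Reinert, G. The rate of convergence of some asymptotically chi-square distributed statistics by Stein's method. arXiv:1603.01889 (2016).

\bibitem{gs22} Gaunt, R. E. and Sutcliffe, H. Improved bounds in Stein's method for functions of multivariate normal random vectors. arXiv:2209.09495 (2022).

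\bibitem{gs23} Gaunt, R. E. and Sutcliffe, H. Bounds for distributional approximation in the multivariate delta method by Stein's method. arXiv:2305.06234 (2023).

\bibitem{gr96} Goldstein, L. and Rinott, Y. Multivariate normal approximations by Stein's method and size bias couplings. \emph{J. Appl. Probab.} \textbf{33} (1996), pp. 1--17.

\bibitem{gu} G\"otze, F. and Ulyanov, V. V. Asymptotic distribution of $\chi^2$-type statistics. Preprint, Universit\"at Bielefeld, 2003.

\bibitem{luk} Luk, H. M. \emph{Stein's Method for the Gamma Distribution and Related Statistical Applications.} PhD thesis, University of Southern California, 1994.

\bibitem{pearson} Pearson, K. On the criterion that a given system of deviations from the probable in the case of a correlated system of variables is such that it can be reasonably supposed to have arisen from random sampling. \emph{Phil. Mag.} \textbf{50} (1900), pp. 157--175.

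\bibitem{pr} Pek\"oz, E. A. and R\"ollin, A. New rates for exponential approximation and the theorems of R\'enyi and Yaglom. \emph{Ann. Probab.} \textbf{39} (2011), pp. 587--608.

\bibitem{rw} Rempa{\l}a, G. A. and Weso{\l}owski, J. Double asymptotics for the chi-square statistic. arXiv:1609.03060 (2016).

\bibitem{stein} Stein, C. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol. 2 (1972), pp. 583--602.

\bibitem{yarnold} Yarnold, J. K. Asymptotic approximations for the probability that a sum of lattice random vectors lies in a convex set. \emph{Ann. Math. Statist.} \textbf{43} (1972), pp. 1566--1580.

\end{thebibliography}
\end{document}
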